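\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On positive vector solitons for one-dimensional Schr\"odinger systems of Manakov-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In connection with pulse propagation in optical fibres, and with a question of Sirakov, we study the positive solutions of
\begin{equation*}
(S)\;\begin{cases}
-u''+\lambda_1u=\mu_1u^3+\beta uv^2,\\
-v''+\lambda_2v=\mu_2v^3+\beta u^2v,\\
u(\pm\infty)=v(\pm\infty)=0,
\end{cases}
\end{equation*}
for arbitrary positive values of the five parameters.\\
We give explicit \underline{necessary and sufficient} conditions for existence. The solution is \underline{unique} up to translations and non-degenerate, except for one family of parameters, which contains the integrable Manakov system and where we list all solutions.\\
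We also prove that each pair of masses is carried by exactly one positive solution, and that every positive solution is \underline{orbitally stable}.\\
The method is adapted from the work of Poliakovsky and Tarantello on Liouville systems of Toda-type. The ends of a shooting curve give existence, and a function of the partial integrals of the two equations shows that the resulting range is sharp.
\end{abstract}

\section{Introduction}

The interaction of two wave packets in a focusing Kerr medium is governed by the system
\begin{equation}\label{nls}
\begin{cases}
i\partial_t\Psi_1+\partial_x^2\Psi_1+(\mu_1|\Psi_1|^2+\beta|\Psi_2|^2)\Psi_1=0,\\
i\partial_t\Psi_2+\partial_x^2\Psi_2+(\beta|\Psi_1|^2+\mu_2|\Psi_2|^2)\Psi_2=0.
\end{cases}
\end{equation}
Its fundamental \underline{vector solitons} are the standing waves $(e^{i\lambda_1t}u,e^{i\lambda_2t}v)$, where $(u,v)$ is a positive solution of $(S)$. For $\mu_1=\mu_2=\beta$ the system is integrable \cite{man} and the solitons are explicit. Other couplings are just as relevant: a linearly birefringent fibre has $\mu_1=\mu_2=1$ and $\beta=2/3$, see \cite{men}.

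Starting with \cite{lw}, problem $(S)$ and its analogue in $\R^2$ and $\R^3$ have been studied by variational and bifurcation methods, see \cite{ac,bw,dfl,mmp,sir}. There are two couplings, $\beta_1$ and $\beta_2$, at which positive solutions branch off the scalar solutions $(u,0)$ and $(0,v)$. A positive solution exists when $\beta$ is below both or above both, see \cite{ac,dfl}.

Non-existence is more delicate. An integration by parts excludes positive solutions when $\lambda_1\le\lambda_2$ and $\mu_2\le\beta\le\mu_1$, unless all three are equalities, see \cite{bw,sir}. For $\lambda_1\neq\lambda_2$ this covers at most a proper part of the gap between $\beta_1$ and $\beta_2$. Sirakov \cite{sir} asked for the optimal range of existence, and partial answers are given in \cite{cz,wzz}.

Uniqueness is known for small $\beta$, see \cite{iko,wy}. On the line it was also settled by Wei and Yao \cite{wy} when $\lambda_1=\lambda_2$, where the two components are proportional. For different frequencies and $\mu_1=\mu_2$, the computations in \cite{hs,yang} show a single branch joining the two scalar solitons. As far as we know, this picture has not been proved.

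The situation for stability is similar. Solitons with proportional components were treated in \cite{ohta,nw1}, and the \underline{set} of energy minimisers with two given masses is stable by \cite{nw2,gj}. These results do not say whether that set consists of one soliton, or whether every positive soliton is a minimiser.

Here we answer all these questions on the line, for all positive parameters.

The idea comes from another problem. Poliakovsky and Tarantello \cite{pt} considered the radial solutions of a non-integrable deformation of the $2\times2$ Toda system. Modulo scaling these solutions form a curve, whose ends are computed from configurations in which the components decouple. To show that the values at the ends are also bounds, they integrate each equation separately. From the resulting partial integrals they build a function which is trivial in the integrable case, and whose derivative has a controlled sign otherwise. We follow this plan, with the Manakov system in place of the Toda system, and with the ratio of the frequencies in place of the flux. The analogous function for $(S)$ also gives a monotonicity property, and from it we derive uniqueness and stability. No result of \cite{pt} is used.

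Our results are one-dimensional. In $\R^2$ and $\R^3$ the corresponding existence criterion is false (Remark \ref{high}), and we do not determine the optimal range there.

\section{Preliminaries and Statement of the Results}

Throughout, $\lambda_1,\lambda_2,\mu_1,\mu_2,\beta$ are positive, and a \underline{positive solution} is a classical solution of $(S)$ with $u>0$ and $v>0$ in $\R$. We set
\begin{equation}\label{thr}
s=\sqrt{\frac{\lambda_2}{\lambda_1}},\qquad \beta_1=\frac{s(1+s)}{2}\,\mu_1,\qquad \beta_2=\frac{1+s}{2s^2}\,\mu_2 .
\end{equation}
These are the bifurcation values mentioned above. They coincide exactly when $\mu_2=s^3\mu_1$. The linearised operator at $(u,v)$ is
\[
\mathcal L\begin{pmatrix}\phi\\ \psi\end{pmatrix}=
\begin{pmatrix}-\phi''+(\lambda_1-3\mu_1u^2-\beta v^2)\phi-2\beta uv\psi\\
-\psi''+(\lambda_2-\beta u^2-3\mu_2v^2)\psi-2\beta uv\phi\end{pmatrix},
\]
and $(u,v)$ is called \underline{non-degenerate} if the bounded solutions of $\mathcal L\Phi=0$ are the multiples of $(u',v')$.

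\begin{theo}\label{main1}
\begin{itemize}
\item[(i)] If $(\beta-\beta_1)(\beta-\beta_2)>0$, then $(S)$ has a positive solution. It is unique up to translations, and non-degenerate.
\item[(ii)] If $\beta=\beta_1=\beta_2$, then up to translations the positive solutions are the pairs $(u,cu^s)$, where $c>0$ is arbitrary and $u$ is the even positive decaying solution of
\begin{equation}\label{scalar}
-u''+\lambda_1u=\mu_1u^3+\beta c^2u^{2s+1}.
\end{equation}
\item[(iii)] In all other cases $(S)$ has no positive solution.
\end{itemize}
\end{theo}

The existence statement in (i) is known \cite{ac,dfl}, and we obtain it again on the way. Solutions lying on an explicit curve, as in (ii), are in the spirit of the trial orbits of Rajaraman \cite{raj}. For $s=1$ they are the familiar Manakov solitons.

It is convenient to read \eqref{thr} as a condition on $s$. The functions
\begin{equation}\label{ab}
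a(k)=\mu_1-\frac{2\beta}{k(1+k)},\qquad b(k)=\frac{2\beta k^2}{1+k}-\mu_2
\end{equation}
are strictly increasing for $k>0$, and each has one zero. We denote these zeros by $k_1$ and $k_2$ respectively, and put
\[
\sigma=\sgn(k_1-k_2).
\]
Then $\beta>\beta_1$ means $s<k_1$, and $\beta>\beta_2$ means $s>k_2$. So case (i) occurs when
\begin{equation}\label{between}
s\ \text{ lies strictly between }\ k_1\ \text{ and }\ k_2,
\end{equation}
and case (ii) when $s=k_1=k_2$. For optical fibres this confirms the picture in \cite{hs,yang}:

\begin{coro}
Let $\mu_1=\mu_2=1$ and $\beta\ne1$, and set $s_*=\frac12(\sqrt{1+8\beta}-1)$. Then $(S)$ has a positive solution if and only if $s$ lies strictly between $s_*$ and $1/s_*$. The solution is unique up to translations.
\end{coro}

We next prescribe the masses in place of the frequencies. The energy of \eqref{nls} is
\[
\mathcal E(\Psi)=\int_\R\frac12\big(|\Psi_1'|^2+|\Psi_2'|^2\big)-\frac14\big(\mu_1|\Psi_1|^4+2\beta|\Psi_1\Psi_2|^2+\mu_2|\Psi_2|^4\big).
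\]
We shall use the following known result, which rests on the method of \cite{cl}.

\begin{theo}[\cite{nw2,gj}]\label{known}
For all $m_1,m_2>0$, the energy attains its infimum over the pairs $\Psi\in H^1(\R;\mathbb C^2)$ with $\int|\Psi_i|^2=m_i$, $i=1,2$. The set $\mathcal G$ of minimisers is stable: for every $\varepsilon>0$ there is $\delta>0$ such that a solution of \eqref{nls} which starts within $H^1$-distance $\delta$ of $\mathcal G$ stays within distance $\varepsilon$ of $\mathcal G$ for all times.
\end{theo}

\begin{theo}\label{main2}
Fix $\mu_1,\mu_2,\beta>0$. For all $m_1,m_2>0$ there is exactly one pair $(\lambda_1,\lambda_2)$ and, up to translations, exactly one positive solution $(u,v)$ of $(S)$, such that $\int u^2=m_1$ and $\int v^2=m_2$. Moreover,
\[
\mathcal G=\big\{(e^{i\vartheta_1}u(\cdot-y),\,e^{i\vartheta_2}v(\cdot-y)):\ \vartheta_1,\vartheta_2,y\in\R\big\}.
\]
In particular, every positive solution of $(S)$ is orbitally stable.
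\end{theo}

\begin{remark}\label{high}\rm
Part (iii) of Theorem \ref{main1} has no analogue in $\R^n$, $n=2,3$, as an energy comparison in the style of \cite{ac,cz} shows. Let $Q$ be the ground state of $-\Delta Q+Q=Q^3$, and take $\lambda_1=\mu_1=1$, $\lambda_2=s^2$, $\mu_2=s^{4-n}$. The two scalar solutions then give the same value to the quotient
\[
\frac{\int|\nabla u|^2+u^2+|\nabla v|^2+s^2v^2}{\big(\int u^4+2\beta u^2v^2+\mu_2v^4\big)^{1/2}} .
\]
The bifurcation values satisfy
\[
\beta_1=\inf_\psi\frac{\int|\nabla\psi|^2+s^2\psi^2}{\int Q^2\psi^2},\qquad \beta_2\ge \frac{s^{2-n}}{\|Q\|_\infty^{2}} .
\]
As $s\to0$, the value $\beta_1$ stays bounded, and it tends to zero if $n=2$. Hence $\beta_1<\beta_2$ for small $s$. For $\beta>\beta_1$ the pair $(Q,0)$ is not a local minimum of the quotient. The infimum, which is attained among non-negative radial pairs, is therefore attained with both components positive. So positive solutions exist for all $\beta$ in the gap $(\beta_1,\beta_2]$.
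\end{remark}

The proofs are organised as follows. Modulo translations, the solutions which are positive and decay at $+\infty$ form a curve with parameter $c\in(0,\infty)$. The limits $c\to0$ and $c\to\infty$ produce the values $k_1$ and $k_2$ (Theorem \ref{thmA}). The function $R$ of Lemma \ref{lemR} shows that they are sharp, and that $uv'/(vu')$ is monotone (Theorem \ref{thmB}). This monotonicity fixes the sign of the potential in a scalar Jacobi equation, which gives uniqueness (Theorem \ref{thmC}). It also gives the positivity of the second variation at fixed masses (Theorem \ref{thmD}).

\section{Some Useful Identities}

If $(u,v)$ solves $(S)$, then $\ell\,(u,v)(\ell x)$ solves it with frequencies $\ell^2\lambda_i$. So from now on we take
\[
\lambda_1=1,\qquad\lambda_2=s^2 .
\]
Interchanging the components replaces $(s,k_1,k_2)$ by $(1/s,1/k_2,1/k_1)$. Hence we may assume $s\le1$ whenever this is useful.

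The first lemma is the usual moving plane argument (see \cite{bs,iko}).

\begin{lemma}\label{sym}
After a translation, a positive solution is even, and $u'<0$, $v'<0$ for $x>0$.
\end{lemma}

\begin{proof}
For $x\ge t$ let $w_1=u(2t-x)-u(x)$ and $w_2=v(2t-x)-v(x)$. These functions vanish at $t$ and at $+\infty$, and solve a linear system with positive coupling. Suppose that $\min\{w_1,w_2\}$ has a negative minimum, attained for example by $w_1$. At that point,
\[
0\le w_1''\le(1-3\mu_1u^2-\beta v^2-2\beta uv)\,w_1 .
\]
So the point lies to the left of some $L$ independent of $t$. Hence $w_1,w_2\ge0$ for $t\ge L$.

Let $t_*$ be the smallest number such that $w_1,w_2\ge0$ for all $t\ge t_*$. It is finite because $u(-\infty)=0$. For $t\geq t_*$, by the strong maximum principle, either $w_1\equiv w_2\equiv0$, or $w_i>0$ in $(t,\infty)$ and $w_i'(t)>0$ for $i=1,2$. If the second alternative held at $t_*$, then for $t$ near $t_*$ the $w_i$ would be positive up to $L$, hence non-negative everywhere. This contradicts the choice of $t_*$. So $(u,v)$ is symmetric about $t_*$. Since it is not periodic, the second alternative holds for $t>t_*$, and it gives $u'(t),v'(t)<0$.
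\end{proof}

We now shoot from $+\infty$. For $c_1,c_2\geq0$ we write
\[
u=c_1e^{-x}\tilde u,\qquad v=c_2e^{-sx}\tilde v,\qquad U=u^2,\qquad V=v^2,
\]
and consider the equations
\begin{align*}
\tilde u(x)&=1-\int_x^\infty\frac{1-e^{-2(y-x)}}{2}\,(\mu_1U+\beta V)\,\tilde u\,dy,\\
\tilde v(x)&=1-\int_x^\infty\frac{1-e^{-2s(y-x)}}{2s}\,(\beta U+\mu_2V)\,\tilde v\,dy .
\end{align*}
By the contraction principle they have a unique bounded solution near $+\infty$, smooth in $(c_1,c_2,s)$. The functions $\tilde u-1$ and $\tilde v-1$ decay exponentially with all their derivatives, locally uniformly in the parameters. The pair $(u,v)$ solves the differential equations in $(S)$, and extends to $\R$ by conservation of energy.

Every positive solution arises in this way, with $c_1,c_2>0$. Indeed it decays exponentially by comparison, so each component is a decaying solution of a linear equation with exponentially small potential. A translation changes $(c_1,c_2)$ into $(c_1e^{-t},c_2e^{-st})$, so only $c=c_2/c_1^s$ matters.

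We put $p=1-\tilde u'/\tilde u$ and $q=s-\tilde v'/\tilde v$. Thus $p=-u'/u$ and $q=-v'/v$ if $c_1c_2>0$, and in every case
\begin{equation}\label{ric}
\begin{gathered}
U'=-2pU,\qquad V'=-2qV,\\
p'=p^2-1+\mu_1U+\beta V,\qquad q'=q^2-s^2+\beta U+\mu_2V,
\end{gathered}
\end{equation}
with $p\to1$ and $q\to s$ at $+\infty$. Let $(x_0,\infty)$ be the largest half-line on which $p,q>0$.

\begin{lemma}\label{shoot}
If $(c_1,c_2)\ne(0,0)$, then $x_0$ is finite and $p',q'>0$ on $[x_0,\infty)$. The function
\[
\Gamma(c_1,c_2)=q(x_0)-p(x_0)
\]
is continuous. For $c_1,c_2>0$, it vanishes if and only if $(u,v)$ is a positive solution.
\end{lemma}

\begin{proof}
Differentiating \eqref{ric},
\begin{equation}\label{second}
p''=2pp'-2(\mu_1Up+\beta Vq),\qquad q''=2qq'-2(\beta Up+\mu_2Vq).
\end{equation}
Hence, for $x\geq x_0$,
\[
p'(x)=2\int_x^\infty e^{-2\int_x^yp}\,(\mu_1Up+\beta Vq)\,dy .
\]
This is positive and at least $\mu_1U/2$. Likewise $q'>0$ and $q'\ge\mu_2V/2$. Since $U$ and $V$ are non-increasing, $p+q$ cannot stay positive on all of $\R$. So $x_0$ is finite. The zeros at $x_0$ are simple, and continuity follows from the implicit function theorem.

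Finally, $\Gamma=0$ means $u'(x_0)=v'(x_0)=0$, that is, $(u,v)$ is symmetric about $x_0$. By Lemma \ref{sym} this characterises positive solutions.
\end{proof}

\underline{In the rest of this section}, $(u,v)$ is an even positive solution and we work on $[0,\infty)$. As in \cite{pt}, we integrate the two equations separately. With
\[
X(x)=\int_x^\infty UVp,\qquad Y(x)=\int_x^\infty UVq,\qquad X+Y=\tfrac12UV,
\]
multiplication by $u'$ and by $v'$ gives
\begin{equation}\label{partial}
Up^2=U-\tfrac{\mu_1}2U^2-2\beta X,\qquad Vq^2=s^2V-\tfrac{\mu_2}2V^2-2\beta Y .
\end{equation}
Together with \eqref{ric} and \eqref{second}, this yields
\begin{align}
Up'&=\tfrac{\mu_1}2U^2+2\beta Y, & Vq'&=\tfrac{\mu_2}2V^2+2\beta X,\label{pq}\\
(Up')'&=-2U(\mu_1Up+\beta Vq), & (Vq')'&=-2V(\beta Up+\mu_2Vq).\label{pq2}
\end{align}
We shall use the ratios
\[
k=\frac qp,\qquad\rho=\frac UV,\qquad\theta=\frac{X}{X+Y}\in(0,1).
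\]
The function $k$ is smooth, even and positive, and $k(\infty)=s$.

\begin{lemma}\label{order}
If $s\le1$, then $k\le1$. In particular $\rho$ is non-increasing.
\end{lemma}

\begin{proof}
Let $z=(q-p)/(uv)$. From \eqref{partial} and \eqref{pq},
\[
uv\,z'=(q'+q^2)-(p'+p^2)=\Theta-(1-s^2),\qquad\Theta:=2\beta(X-Y)\Big(\frac1U+\frac1V\Big).
\]
Suppose that $(x_1,x_2)\subset(0,\infty)$ is a maximal interval on which $z>0$. Since $z(0)=0$, we have $z(x_1)=0$. On this interval $(X-Y)'=UV(q-p)>0$.

If $x_2=\infty$, then $X-Y<0$, so $\Theta<0$. If $x_2<\infty$, then $z'(x_2)\le0$, that is $\Theta(x_2)\le1-s^2$. As $1/U+1/V$ is increasing, at each point of the interval either $\Theta\le0$ or $\Theta\le\Theta(x_2)$. In all cases $z'\le0$ on $(x_1,x_2)$, a contradiction.
\end{proof}

We come to the main identity. Let
\begin{equation}\label{defR}
R=E\,(pq'-qp')=E\,p^2k',\qquad E(x)=\exp\Big(-\int_0^x\frac{2q(U+V)}{U+kV}\Big).
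\end{equation}
By \eqref{pq}, $R$ is an expression in the partial integrals $X$ and $Y$. It vanishes identically on the Manakov solitons, and it plays the role of the function $R_1-R_0$ of \cite{pt}.

\begin{lemma}\label{lemR}
We have $R(0)=R(\infty)=0$ and
\begin{equation}\label{R}
R'=E\,\frac{(1+k)\,pq\,V^2}{U+kV}\;\varphi(k,\rho),
\end{equation}
where
\[
\varphi(k,\rho)=a(k)\rho^2+2\,\frac{k\,a(k)+b(k)}{1+k}\,\rho+b(k).
\]
\end{lemma}

\begin{proof}
The boundary values are clear, since $0<E\le1$ and $p',q'\to0$. Let $W=pq'-qp'$. By \eqref{second},
\begin{equation}\label{W}
W'=2p^2\big[k(q'-p')+U(\mu_1k-\beta)+kV(\beta k-\mu_2)\big].
\end{equation}
By \eqref{pq}, the quantity $\Pi:=Up'+Vq'$ equals $\frac{\mu_1}2U^2+\beta UV+\frac{\mu_2}2V^2$. Since $q'-kp'=W/p$, we find
\[
q'-p'=\frac{(k-1)\Pi+(U+V)W/p}{U+kV}.
\]
We insert this in \eqref{W}. The terms containing $W$ are cancelled by the derivative of $E$. What remains is $2p^2/(U+kV)$ times
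\begin{align*}
&k(k-1)\Pi+(U+kV)\big[U(\mu_1k-\beta)+kV(\beta k-\mu_2)\big]\\
&\qquad=\tfrac{k(1+k)}2\,a(k)\,U^2+k\big(k\,a(k)+b(k)\big)UV+\tfrac{k(1+k)}2\,b(k)\,V^2 ,
\end{align*}
and \eqref{R} follows.
\end{proof}

\begin{lemma}\label{kappa}
For each $\rho>0$ there is $\kappa(\rho)>0$ such that $\varphi(k,\rho)$ has the sign of $k-\kappa(\rho)$. If $\sigma=0$, then $\kappa\equiv k_1$. If $\sigma\ne0$, then $\kappa$ lies strictly between $k_1$ and $k_2$, and $\sigma\kappa$ is increasing.
\end{lemma}

\begin{proof}
We have
\[
\frac{k\,a(k)+b(k)}{1+k}=\frac{(2\beta+\mu_1)k-(2\beta+\mu_2)}{1+k}.
\]
So all three coefficients of $\varphi$ have positive derivative in $k$, and $\varphi(\cdot,\rho)$ increases from $-\infty$ to $+\infty$. Also, $\varphi(k_1,\rho)$ has the sign of $b(k_1)$, which is $\sigma$, and $\varphi(k_2,\rho)$ has the sign of $a(k_2)$, which is $-\sigma$. This locates $\kappa$.

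At $k=\kappa(\rho)$ we have $\rho\,\partial_\rho\varphi=a(k)\rho^2-b(k)$. For $k$ between $k_1$ and $k_2$ this has the sign $-\sigma$. Hence $\sigma\kappa'>0$.
\end{proof}

\section{Proof of the Main Results}

We begin with the ends of the shooting curve. Write $\Gamma(c)=\Gamma(1,c)$, so that also $\Gamma(c)=\Gamma(c^{-1/s},1)$.

\begin{theo}\label{thmA}
Assume $s\ne k_1,k_2$. Then $\Gamma(c)$ has the sign of $s-k_1$ for small $c$, and the sign of $s-k_2$ for large $c$. In particular, \eqref{between} is \underline{sufficient} for the existence of a positive solution.
\end{theo}

\begin{proof}
By continuity it suffices to consider $\Gamma(1,0)$ and $\Gamma(0,1)$.

In the first case $V=0$ and $p'=1-p^2=\mu_1U/2$. Hence $\beta U=k_1(1+k_1)(1-p^2)$, and by \eqref{ric} the function $z=q-k_1p$ satisfies
\[
z'=(q+k_1p)z+k_1^2-s^2,\qquad z(\infty)=s-k_1 .
\]
At a zero of $z$, the sign of $z'$ is opposite to that of $z(\infty)$. So $z$ has no last zero in $[x_0,\infty)$, and $z(x_0)$ has the sign of $s-k_1$. At $x_0$ one of $p,q$ vanishes and the other is non-negative. Thus $\Gamma(1,0)$ has the sign of $z(x_0)$.

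In the second case $U=0$ and $q'=s^2-q^2=\mu_2V/2$. Now $z=q-k_2p$ satisfies
\[
k_2z'=(q+k_2p)z+k_2^2-s^2,\qquad z(\infty)=s-k_2,
\]
and we conclude in the same way.
\end{proof}

Next we show that no solution lies beyond the range marked by the two ends.

\begin{theo}\label{thmB}
Let $s\le1$ and let $(u,v)$ be an even positive solution.
\begin{itemize}
\item[(i)] If $\sigma=0$, then $k\equiv s=k_1=k_2$.
\item[(ii)] If $\sigma\neq0$, then $\sigma k'\le0$ on $(0,\infty)$, and \eqref{between} holds.
\end{itemize}
\end{theo}

\begin{proof}
Let $\epsilon=\sigma$ if $\sigma\ne0$, and let $\epsilon$ be either of $\pm1$ if $\sigma=0$. By Lemmas \ref{order} and \ref{kappa}, the function $G(x)=\epsilon\kappa(\rho(x))$ is non-increasing. On $(0,\infty)$, by \eqref{defR} and \eqref{R},
\[
\sgn(\epsilon R)=\sgn(\epsilon k'),\qquad\sgn(\epsilon R')=\sgn(\epsilon k-G).
\]

\textbf{Claim 1:} $\epsilon R\le0$.

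Otherwise there is an interval $(x_1,x_2)$, with $0\le x_1<x_2\le\infty$, on which $\epsilon R>0$ and at whose ends $R$ vanishes. At some point of it $\epsilon R'>0$, that is $\epsilon k>G$. From there up to $x_2$, the function $\epsilon k$ increases and $G$ does not. So $\epsilon R'$ stays positive, which contradicts $R(x_2)=0$.

If $\sigma=0$, Claim 1 gives $R\equiv0$. Hence $k\equiv s$ and $\varphi(s,\rho)=0$, which proves (i). From now on $\epsilon=\sigma\ne0$, and Claim 1 gives $\sigma k'\le0$.

\textbf{Claim 2:} $\sigma s<\sigma k_1$.

By Rolle's theorem $R'(x_*)=0$ for some $x_*>0$. Then
\[
\sigma s\le\sigma k(x_*)=\sigma\kappa(\rho(x_*))<\sigma k_1 .
\]

\textbf{Claim 3:} $\sigma s>\sigma k_2$.

Suppose not. We show that $\sigma\varphi(k,\rho)<0$ for large $x$. Then $\sigma R'<0$ and $R(\infty)=0$ give $\sigma R>0$ for large $x$, against Claim 1.

If $\sigma s<\sigma k_2$, the assertion follows from Lemma \ref{kappa}, since $k\to s$. If $s=k_2$, then $b(s)=0$, and since $\rho$ is bounded,
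\begin{equation}\label{border}
\varphi(k,\rho)=a(s)\,\rho\Big(\rho+\frac{2s}{1+s}\Big)+O(|k-s|),\qquad\sigma a(s)<0 .
\end{equation}
The functions $E$, $\rho$ and $|k-s|$ are non-increasing, and $\int_x^\infty V\le CV(x)$ for large $x$. So, integrating \eqref{R} from $x$ to $\infty$, we get
\[
|k'|\le CV\,(|k-s|+\rho).
\]
A second integration gives the same bound for $|k-s|$. Hence $k-s=o(\rho)$, and the assertion follows from \eqref{border}.
\end{proof}

Since $Y-sX=\int_x^\infty UVp\,(k-s)$, Theorem \ref{thmB} also shows that, for $s\le1$,
\begin{equation}\label{theta}
\begin{aligned}
&s\le k\le1\ \text{ and }\ \theta\le\tfrac1{1+s}\qquad&&\text{if }\sigma=1,\\
&k\le s\ \text{ and }\ \theta\ge\tfrac1{1+s}&&\text{if }\sigma\le0 .
\end{aligned}
\end{equation}

We turn to uniqueness. As in the classical theory of normal variations of an orbit, the linearised system reduces to a scalar equation. Its coefficients are
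\begin{equation}\label{defT}
\chi=\frac{U}{U+k^2V},\qquad T=-\frac{(\chi Vq')'+2\beta UVp}{q}.
\end{equation}

\begin{lemma}\label{signT}
If $s\le1$ and $\sigma\neq0$, then $\sigma T<0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $\chi'=-2\chi(1-\chi)(k'/k+p-q)$. So by \eqref{pq2},
\begin{align*}
qT&=-\chi'Vq'+2\mu_2\chi V^2q-2\beta(1-\chi)UVp\\
&=2\chi(1-\chi)V\Big[\frac{q'k'}{k}+\frac{p^2}{q}\Big(k(1-k)q'+(U+k^2V)(\mu_2-\beta k)\Big)\Big].
\end{align*}
By \eqref{pq}, $q'=\frac{\mu_2}2V+\beta\theta U$. Therefore the inner bracket equals
\[
U\big[\mu_2-\beta k\big(1-\theta(1-k)\big)\big]-\tfrac{k(1+k)}2\,b(k)\,V .
\]
Let $\sigma=1$. Then $k'\le0$ and $b(k)\ge b(s)>0$. By \eqref{theta}, the coefficient of $U$ is at most
\[
\mu_2-\beta k\,\frac{s+k}{1+s}\le-b(s)<0 .
\]
So $T<0$. For $\sigma=-1$ we still have $k\le1$, and all the other inequalities are reversed.
\end{proof}

\begin{theo}\label{thmC}
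Let $s\le1$ and assume \eqref{between}. Then the positive solution is unique up to translations, and non-degenerate.
\end{theo}

\begin{proof}
Let $\Gamma(\bar c)=0$. We translate the family of solutions with parameters $(1,c)$ by a fixed amount, so that the solution at $\bar c$ is even. At $c=\bar c$ we put
\[
f=c\,\partial_c\log u,\qquad g=c\,\partial_c\log v,\qquad h=g-kf .
\]
Then $f\to0$, $g\to1$ and $f',g'\to0$ at $+\infty$. The equation $\mathcal L(uf,vg)=0$ reads
\begin{equation}\label{lin}
(Uf')'=-2U(\mu_1Uf+\beta Vg),\qquad(Vg')'=-2V(\beta Uf+\mu_2Vg).
\end{equation}

\textbf{Claim 1:} $h>0$ on $[0,\infty)$.

Let $\gamma=h/q=g/q-f/p$. By \eqref{pq2}, the pair $(p,q)$ also solves \eqref{lin}. Hence
\[
\big(Up^2(f/p)'\big)'=-2\beta UVpq\,\gamma=-\big(Vq^2(g/q)'\big)' .
\]
We integrate from $x$ to $\infty$, and note that $\frac1{Up^2}+\frac1{Vq^2}=\frac1{\chi Vq^2}$. This gives
\begin{equation}\label{gamma}
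\chi Vq^2\,\gamma'(x)=-2\beta\int_x^\infty UVpq\,\gamma .
\end{equation}
Since $\gamma(\infty)=1/s>0$, it follows that $\gamma$ is positive and decreasing on $(0,\infty)$. Moreover $\gamma'\le-C/x^2$ near $0$ for some $C>0$, so that $h(0)>0$.

\textbf{Claim 2:} $\sigma h'(0)<0$.

Differentiating \eqref{gamma} and substituting $\gamma=h/q$, we obtain
\[
(\chi Vh')'+Th=0 .
\]
By Claim 1 and Lemma \ref{signT}, the function $\sigma\chi Vh'$ is strictly increasing. It vanishes at $\infty$, and the claim follows.

For $c$ near $\bar c$, let $x_1(c)$ and $x_2(c)$ be the zeros of $p$ and of $q$ near $0$. Then $\Gamma(c)$ has the sign of $x_1-x_2$. Since $c\,\partial_cp=-f'$, $c\,\partial_cq=-g'$, $k(0)=q'(0)/p'(0)$ and $k'(0)=0$, at $\bar c$ we have
\begin{equation}\label{trans}
c\,\frac{d}{dc}(x_1-x_2)=\frac{f'(0)}{p'(0)}-\frac{g'(0)}{q'(0)}=-\frac{h'(0)}{q'(0)} .
\end{equation}
Thus the continuous function $\sigma\Gamma$ passes from negative to positive values at each of its zeros. So it has only one zero.

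Finally, the solutions of $\mathcal L\Phi=0$ which are bounded at $+\infty$ form a space of dimension two, since the coefficients converge exponentially. This space is spanned by $(u',v')$ and $(uf,vg)$. To $\Phi=(\phi,\psi)$ we associate the function $\psi/v-k\phi/u$. For $\Phi=\alpha_1(u',v')+\alpha_2(uf,vg)$ this function is $\alpha_2h$. If $\Phi$ is even then $\alpha_2h'(0)=0$, and if $\Phi$ is odd then $\alpha_2h(0)=0$. In both cases $\alpha_2=0$. The even and odd parts of a bounded solution are again solutions, so non-degeneracy follows.
\end{proof}

\textbf{The proof of Theorem \ref{main1}.} We may assume $s\le1$. Part (i) follows from Theorems \ref{thmA} and \ref{thmC}, and part (iii) from Theorem \ref{thmB}.

In case (ii), Theorem \ref{thmB} gives $q=sp$. So $v=cu^s$, and $u$ solves \eqref{scalar}. Conversely, let $u$ be the even positive decaying solution of \eqref{scalar} and let $v=cu^s$. Then $p^2=1-\frac{\mu_1}2U-\frac{\beta}{1+s}V$, and
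\[
\frac{v''}v=s\,\frac{u''}u+s(s-1)p^2=s^2-\frac{s(1+s)}2\mu_1U-\frac{2\beta s^2}{1+s}V .
\]
Since $\beta=\beta_1=\beta_2$, the right-hand side is $s^2-\beta U-\mu_2V$. \qed

\medskip
It remains to study the second variation. We call a pair $(f,g)$ \underline{admissible} if $f$ and $g$ are smooth and even, and grow at most polynomially together with their derivatives. For such a pair we set
\begin{align*}
\mathcal H(f,g)&=\frac12\int_\R\mathcal L(uf,vg)\cdot(uf,vg)\\
&=\int_0^\infty Uf'^2+Vg'^2-2\big(\mu_1U^2f^2+2\beta UVfg+\mu_2V^2g^2\big).
\end{align*}
The scaling of $(S)$ gives the admissible pair $(f_0,g_0)=(1-xp,\,1-xq)$. It satisfies
\begin{equation}\label{scal}
\mathcal L(uf_0,vg_0)=-2(u,s^2v),\qquad\int Uf_0=\frac12\int U,\qquad\int Vg_0=\frac12\int V .
\end{equation}
In particular $\mathcal H(f_0,g_0)<0$.

\begin{theo}\label{thmD}
Let $s\le1$ and let $(u,v)$ be an even positive solution. If $(f,g)\ne0$ is admissible and $\int Uf=\int Vg=0$, then $\mathcal H(f,g)>0$.
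\end{theo}

\begin{proof}
All boundary terms at $\infty$ vanish below, because $U$ and $V$ decay exponentially.

\textbf{Case 1: $\sigma=1$.} We first take any admissible $(f,g)\neq0$ with
\begin{equation}\label{point}
(Uf+kVg)(0)=0,
\end{equation}
and show that $\mathcal H(f,g)>0$. Let $h=g-kf$ and $\gamma=h/q$. By \eqref{pq2}, the integrand of $\mathcal H$ equals
\[
Up^2\big((f/p)'\big)^2+Vq^2\big((g/q)'\big)^2+2\beta UV\frac{h^2}{k}+\Big(\frac{Up'f^2}p+\frac{Vq'g^2}q\Big)' .
\]
The sum of the first two terms is at least $\chi Vq^2\gamma'^2$. By \eqref{defT},
\[
\chi Vq^2\gamma'^2+2\beta UV\frac{h^2}{k}=\chi Vh'^2-Th^2-\Big(\frac{\chi Vq'h^2}q\Big)' .
\]
As $x\to0$, the total boundary term is
\[
\frac1x\big(Uf^2+Vg^2-\chi Vh^2\big)+O(x)=\frac{(Uf+kVg)^2}{x\,(U+k^2V)}+O(x),
\]
and it tends to zero by \eqref{point}. Hence
\[
\mathcal H(f,g)\ge\int_0^\infty\chi Vh'^2-Th^2\ge0
\]
by Lemma \ref{signT}. If $\mathcal H(f,g)=0$, then $h=0$, and $f/p=g/q$ is constant. Since $f'(0)=0$ and $p'(0)>0$, the constant is zero, which we excluded.

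Now let $(f,g)$ be as in the statement. By \eqref{scal}, it is $\mathcal H$-orthogonal to $(f_0,g_0)$ and linearly independent of it. Some non-zero combination $t(f,g)+t_0(f_0,g_0)$ satisfies \eqref{point}. Therefore $t^2\mathcal H(f,g)+t_0^2\mathcal H(f_0,g_0)>0$, and so $\mathcal H(f,g)>0$.

\textbf{Case 2: $\sigma\le0$.} We represent the variations as displacements of the two densities, a device familiar from optimal transport. Let
\[
\xi=\frac2U\int_x^\infty Uf,\qquad\eta=\frac2V\int_x^\infty Vg,\qquad\delta=\xi-\eta .
\]
These functions vanish at $0$ and have polynomial growth. Moreover $f=p\xi-\frac12\xi'$ and $g=q\eta-\frac12\eta'$. By \eqref{pq} and \eqref{pq2},
\begin{align*}
Uf'^2-2\mu_1U^2f^2={}&\tfrac14U\xi''^2+\big(\tfrac12Up'+2\beta Y\big)\xi'^2+2\beta UVq\,\xi(p\xi-\xi')\\
&+\big[U\big(pp'\xi^2-p'\xi\xi'-\tfrac12p\xi'^2\big)\big]' ,
\end{align*}
and symmetrically for $g$. We add the term $-4\beta UVfg$ and use $UV=2(X+Y)$. The terms with an explicit factor $\beta$ then sum to
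\[
2\beta\big[UVpq\,\delta^2+\delta'(Y\xi'-X\eta')+\delta(Y'\xi'-X'\eta')\big].
\]
One more integration by parts gives
\begin{equation}\label{H}
\begin{split}
\mathcal H=\int_0^\infty&\ \tfrac14\big(U\xi''^2+V\eta''^2\big)+2\beta\delta\,(X\eta''-Y\xi'')\\
&+\tfrac12\big(Up'\xi'^2+Vq'\eta'^2\big)+2\beta UVpq\,\delta^2 .
\end{split}
\end{equation}

In the present case $\beta\le\beta_1$ and $\beta\le\beta_2$. By \eqref{theta} we also have $1-\theta\le\frac s{1+s}\le\frac12$. Thus, from \eqref{thr},
\begin{equation}\label{small}
X\ge Y,\qquad\mu_2\ge2\beta(1-\theta)^2,\qquad\mu_1\mu_2\ge4\beta^2(1-\theta)^2 .
\end{equation}
We now make three estimates.

First, we complete the squares. By \eqref{small} and $q'=\frac{\mu_2}2V+\beta\theta U$, the first line of the integrand in \eqref{H} is at least
\[
-4\beta^2\Big(\frac{Y^2}U+\frac{X^2}V\Big)\delta^2=-\beta^2UV\big[(1-\theta)^2V+\theta^2U\big]\delta^2\ge-\beta UVq'\,\delta^2 .
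\]

Second, by \eqref{pq} and \eqref{small},
\[
Up'\xi'^2+Vq'\eta'^2-2\beta Y\delta'^2\ge\tfrac{\mu_1}2U^2\xi'^2+4\beta Y\xi'\eta'+\tfrac{\mu_2}2V^2\eta'^2\ge0 .
\]

Third, $q''=-\mu_2Vq-2\beta U(p-\theta q)\le0$, by \eqref{second} and Lemma \ref{order}. Since $\delta(0)=0$ and $Y'=-UVq$, we obtain the Hardy inequality
\[
\int_0^\infty Y\delta'^2=\int_0^\infty Yq^2\big((\delta/q)'\big)^2-\frac{(Yq')'}q\,\delta^2\ \ge\ \int_0^\infty UVq'\,\delta^2 .
\]

Together, these estimates give
\[
\mathcal H\ge2\beta\int_0^\infty UVpq\,\delta^2\geq 0 .
\]
If $\mathcal H=0$, then $\delta=0$, and \eqref{H} forces $\xi'=\eta'=0$. Hence $f=g=0$, which we excluded.
\end{proof}

\textbf{The proof of Theorem \ref{main2}.} By Theorem \ref{main1}, the even positive solutions with $\lambda_1=1$ form a curve $(u_t,v_t)$ over an open interval. The parameter is $t=s$, ranging between $k_1$ and $k_2$, if $\sigma\ne0$. It is $t=c\in(0,\infty)$ if $\sigma=0$. Let $M_1=\int u_t^2$ and $M_2=\int v_t^2$. The scaling of $(S)$ multiplies both masses by $\ell$. So uniqueness for given masses follows once we show that $M_2/M_1$ is smooth and has no critical point.

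To check this at a given point we may interchange the components and assume $s\le1$. The curve is smooth there, by the smooth dependence in Section 3 and, when $\sigma\neq0$, by \eqref{trans} and the implicit function theorem. Moreover the pair $\partial_t(\log u_t,\log v_t)$ is admissible. Suppose that $(M_2/M_1)'=0$, and set
\[
(f,g)=\partial_t(\log u_t,\log v_t)+r\,(f_0,g_0),\qquad r=-\frac{M_1'}{M_1}=-\frac{M_2'}{M_2}.
\]
By \eqref{scal}, $\int Uf=\int Vg=0$ and
\[
\mathcal L(uf,vg)=-\big(2r\,u,\ (2rs^2+\partial_t(s^2))\,v\big).
\]
Hence $\mathcal H(f,g)=0$, and Theorem \ref{thmD} gives $(f,g)=0$. Then $r=0$ and $\partial_t(s^2)=0$, so that $t=c$ and $\partial_c(u,v)=0$. This contradicts $v=cu^s$.

Finally, let $\Psi\in\mathcal G$. Then $(u,v)=(|\Psi_1|,|\Psi_2|)$ is also a minimiser, so it solves $(S)$ with real multipliers $\lambda_1,\lambda_2$. Both components are positive, by uniqueness for linear ODEs. If $\lambda_i\le0$, the corresponding component would be positive, concave and decaying on $\R$, which is impossible. So $(u,v)$ is a positive solution with masses $m_1,m_2$. By the first part it is the only one, up to translations. The equality $\mathcal E(\Psi)=\mathcal E(u,v)$ forces the phases of $\Psi_1$ and $\Psi_2$ to be constant. Thus $\mathcal G$ has the stated form, and existence and orbital stability follow from Theorem \ref{known}. \qed

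\end{document}
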